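# All KMS states and weights of quasi-free flows on Pimsner algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Laca and Neshveyev classified the KMS states of a quasi-free flow on a Toeplitz–Pimsner algebra under a positive energy condition. Without that condition they classified the gauge-invariant ones. We classify all KMS states and all KMS weights, for every quasi-free flow and every real inverse temperature, on the Toeplitz–Pimsner algebra and its relative Cuntz–Pimsner quotients. The extensions of a subinvariant weight on the coefficient algebra are parametrized by families of probability measures on the circle. The extension is unique if and only if no weakly completed tensor power of the correspondence contains a nonzero invariant central vector.

## 1. Introduction

### Setting

Let $A$ be a C\*-algebra with a flow $\sigma$, and let $X$ be a C\*-correspondence over $A$ with $AX=X$. Let $U$ be a strongly continuous one-parameter group of isometries of $X$ such that
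$$\langle U_t\xi,U_t\eta\rangle=\sigma_t(\langle\xi,\eta\rangle),\qquad U_t(a\xi)=\sigma_t(a)U_t\xi .$$
These are the standing assumptions of [LN]. We make no others.

Let $\mathcal T$ be the Toeplitz–Pimsner algebra of $X$. We regard $X_n=X^{\otimes n}$, with $X_0=A$, as a subspace of $\mathcal T$. Thus $\xi\eta=\xi\otimes\eta$, and $\xi^*\eta=\langle\xi,\eta\rangle$ for $\xi,\eta\in X_n$. The quasi-free flow $\gamma$ on $\mathcal T$ extends $\sigma$ and $U$. It commutes with the gauge action $g$ of $\mathbb T$, given by $g_\lambda(\xi)=\lambda^n\xi$ on $X_n$.

Let $j:K(X)\to\mathcal T$ be the homomorphism $j(\theta_{\xi,\eta})=\xi\eta^*$. For a $\sigma$-invariant ideal $I\subset A$ acting on $X$ by compact operators, $\mathcal O(I,X)$ is the quotient of $\mathcal T$ by the relations $a=j(a)$, $a\in I$. This includes the Cuntz–Pimsner algebras of Pimsner and of Katsura.

Fix $\beta\in\mathbb R$. For any flow $\alpha$, write $x^\flat=\alpha_{i\beta/2}(x)$. A *KMS weight* is a densely defined, lower semicontinuous, invariant weight $\psi$ with
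$$\psi(xx^*)=\psi(x^{\flat*}x^\flat)\qquad (x\in D(\alpha_{i\beta/2})).$$
For the trivial flow these are all the densely defined lower semicontinuous traces.

For a KMS weight $\varphi$ on $A$ and $a\in A_+$, put
$$F\varphi(a)=\sup_S\sum_{\xi\in S}\varphi(\langle\xi^\flat,a\xi^\flat\rangle).$$
The supremum is over finite sets $S\subset D(U_{i\beta/2})$ with $\sum_{\xi\in S}\theta_{\xi,\xi}\le1$ and $\varphi(\langle\xi^\flat,\xi^\flat\rangle)<\infty$ for $\xi\in S$. Let $K(\varphi)$ be the set of KMS weights on $\mathcal T$ that extend $\varphi$.

### Previous results

Laca and Neshveyev [LN, Theorems 2.1 and 3.5] proved that the *gauge-invariant* KMS states on $\mathcal T$ correspond to the KMS states $\varphi$ on $A$ with $F\varphi\le\varphi$. They showed that there are no other KMS states if $U$ has *positive energy*, meaning that the vectors with Arveson spectrum in $(0,\infty)$ span a dense subspace of $X$.

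Afsar, Larsen and Neshveyev [ALN] extended the classification of gauge-invariant KMS states to product systems, and gave sufficient conditions for gauge invariance.

Mukohara and Suzuki [MS, Theorem 8.15] recently treated KMS weights on Cuntz–Pimsner algebras, for $A$ $\sigma$-unital and $X$ faithful, full and countably generated. They determine the image of the restriction map. They prove it injective under a sufficient condition: the positive powers of an associated homomorphism of a crossed product by $\mathbb R$ are tracially properly outer.

KMS states and weights that are not gauge-invariant have been described for groupoid algebras [N, C1, C2], for graphs [CT1, CN], for traces on topological graph algebras [C3], and for crossed products by automorphisms [U, CT2]. To my knowledge, for a general correspondence neither a description of $K(\varphi)$ in terms of $(A,X,U,\varphi)$ nor a necessary and sufficient condition on these data for uniqueness was known, even for tracial states. We give both.

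### The result

Suppose $F\varphi\le\varphi$. Put $M=\pi_\varphi(A)''$, and write $\varphi$ also for the canonical normal weight on $M$. Let $\mathcal X_n$ be the self-dual completion of the Hilbert $M$-module $X_n\otimes_AM$. As we show in Section 4, the products $X_m\times X_n\to X_{m+n}$ and the flows $U^{\otimes n}$ extend to the modules $\mathcal X_n$ by separate $\sigma$-weak continuity.

For $n\ge1$, a *cycle of length $n$* is an element of
$$\mathcal C_n=\{v\in\mathcal X_n:\ av=va\ \ (a\in M),\quad U_t^{\otimes n}v=v\ \ (t\in\mathbb R)\}.$$
Let $z$ be the supremum of the support projections of $\langle v,v\rangle$ over all cycles $v$. It lies in the centre $\mathcal Z(M)$. For $n\ge0$ put
$$\mathcal P_n=\{v\in z\mathcal X_n:\ av=va\ \ (a\in M),\quad U_t^{\otimes n}v=v,\quad v\otimes\xi=\xi\otimes v\ \ (\xi\in z\mathcal X_1)\},$$
and let $\mathcal D=\mathcal P_0$.

We use the following notation.

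- $\mathfrak n_\varphi=\{a:\varphi(a^*a)<\infty\}$.
- $\mathfrak a_\varphi$ is the set of entire $a\in A$ with $\sigma_\zeta(a)\in\mathfrak n_\varphi\cap\mathfrak n_\varphi^*$ for all $\zeta\in\mathbb C$.
- $X_n^0$ is the dense subspace of $X_n$ spanned by the $\xi a$ with $\xi$ entire and $a\in\mathfrak a_\varphi$.
- $\chi\in C(\mathbb T)$ is the function $\chi(\lambda)=\lambda$.

We give $K(\varphi)$ the topology of pointwise convergence on the elements $a^*xb$, where $a,b\in\mathfrak n_\varphi\subset A$ and $x\in\mathcal T$. For states this is the weak\* topology.

**Main Theorem.**

**(a)** *The restriction of a KMS weight on $\mathcal T$ to $A$ is a KMS weight $\varphi$ with $F\varphi\le\varphi$. Every such $\varphi$ has a unique gauge-invariant KMS extension $\Phi_\varphi$. An extension is a state if and only if $\varphi$ is a state.*

*In the remaining parts, fix such a $\varphi$.*

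**(b)** *$\mathcal D$ is an abelian von Neumann algebra with unit $z$. There are orthogonal projections $e_1,e_2,\dots\in\mathcal D$ with sum $z$, and vectors $w_p\in\mathcal P_p$ with $\langle w_p,w_p\rangle=e_p$, such that*
$$\mathcal P_n=\sum_{p\mid n}w_p^{\otimes n/p}\,\mathcal D\qquad(n\ge1).$$
*The projections $e_p$ are unique.*

**(c)** *$K(\varphi)$ is affinely homeomorphic to the set of positive linear maps $\nu:C(\mathbb T)\to\mathcal D$ with $\nu(1)=z$, in the point-$\sigma$-weak topology. The weight corresponding to $\nu$ is the unique $\Phi\in K(\varphi)$ with*
$$\Phi(\xi\eta^*)=\varphi(\langle\eta^\flat\otimes v_n,\ \xi^\flat\rangle)\qquad(\xi\in X^0_{k+n},\ \eta\in X_k^0,\ k,n\ge0),\tag{1.1}$$
*where*
$$v_0=1,\qquad v_n=\sum_{p\mid n}w_p^{\otimes n/p}\,\nu(\chi^{-n/p})\quad(n\ge1).$$

**(d)** *The KMS extension of $\varphi$ is unique if and only if there are no nonzero cycles. Otherwise $K(\varphi)$ contains an affine copy of $\operatorname{Prob}(\mathbb T)$.*

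**(e)** *A weight $\Phi\in K(\varphi)$ factors through $\mathcal O(I,X)$ if and only if $F\varphi=\varphi$ on $I_+$.*

If $\mathcal D=L^\infty(\Omega)$, then $\nu$ is a measurable family of probability measures on $\mathbb T$ indexed by $\Omega$. Taking trivial flows, the theorem also classifies all densely defined lower semicontinuous traces on $\mathcal T$ and on $\mathcal O(I,X)$.

**What is new.** Parts (b), (c) and (d) are the new results, and they are new already for states. For states, (a) and (e) are essentially in [LN]. For weights on Cuntz–Pimsner algebras they overlap with [MS]. We prove them in the generality needed here. Ground states are not considered.

The proof shows that $K(\varphi)$ is governed by the central elements of nonzero gauge degree in the von Neumann algebra of $\Phi_\varphi$. The main step, in Section 5, is that cycles are automatically normal operators. This forces $z\mathcal X_1$ to behave like an invertible bimodule, and it lets us compute all these central elements.

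## 2. Standard facts

Let $\psi$ be a KMS weight for a flow $\alpha$ on a C\*-algebra $B$. We abbreviate "normal semifinite faithful" to n.s.f. For modular theory, conditional expectations and dual weights we refer to [Ta].

**(K1)** ([LN, Section 3], [Th].) The weight $\psi$ extends to an n.s.f. weight on $\pi_\psi(B)''$. The flow $\alpha$ extends and preserves this weight, whose modular group is $\alpha_{-\beta t}$. The \*-algebra $\mathfrak a_\psi$ is dense in $B$, and its image under the GNS map $\Lambda_\psi$ is dense in the GNS space.

**(K2)** Take an approximate unit of $B$ consisting of positive contractions of finite weight. Smooth it with the kernel $\pi^{-1/2}e^{-t^2}$ to obtain positive contractions $b_k\in\mathfrak a_\psi$, and put $a_k=b_k^\flat$. Both nets are bounded two-sided approximate units.

Suppose $B$ is represented nondegenerately in a von Neumann algebra with an n.s.f. weight $\omega$ whose modular group extends $\alpha_{-\beta t}$. Then
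$$\Lambda_\omega(xa_k)=Jb_kJ\Lambda_\omega(x)\longrightarrow\Lambda_\omega(x)\qquad(x\in\mathfrak n_\omega).$$
Together with lower semicontinuity, this gives
$$\omega(a_k^*ya_k)\le\omega(y),\qquad \omega(a_k^*ya_k)\to\omega(y)\qquad(y\ge0).\tag{2.1}$$

**(K3)** *The KMS weights dominated by a multiple of $\psi$ are exactly the weights $\psi(h\,\cdot)$, with $h$ a positive invariant central element of $\pi_\psi(B)''$. The element $h$ is unique.*

Indeed, these weights are KMS by (K1). Conversely, a dominated KMS weight $\psi'$ defines a unique positive $h\in\pi_\psi(B)'$ with $\psi'(x^*x)=\|h^{1/2}\Lambda_\psi(x)\|^2$ on $\mathfrak n_\psi$. We have $J\Lambda_\psi(x^\flat)=\Lambda_\psi(x^*)$ for $x\in\mathfrak a_\psi$, so the KMS identity for $\psi'$ gives $JhJ=h$. Hence $h$ is central. It is invariant by uniqueness. Finally $\psi'(a_k^*ya_k)=\psi(ha_k^*ya_k)$ for $y\ge0$, and (2.1) gives $\psi'=\psi(h\,\cdot)$.

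**(K4)** ([LN, Section 3, in particular Theorem 3.2 and Proposition 3.4].) Let $Y$ be a Hilbert $A$-module with a flow $V$ compatible with $\sigma$, and let $\varphi$ be a KMS weight on $A$. There is a unique KMS weight $\kappa^V_\varphi$ for $\operatorname{Ad}V$ on $K(Y)$ with
$$\kappa_\varphi^V(\theta_{\xi,\xi})=\varphi(\langle\xi^\flat,\xi^\flat\rangle)\qquad(\xi\in D(V_{i\beta/2})).$$
It has a unique strictly lower semicontinuous extension to $B(Y)$. The restriction of this extension to an invariant C\*-subalgebra on which the flow is continuous is a KMS weight whenever it is densely defined.

We have $F\varphi=\kappa^U_\varphi|_A$. If $F\varphi$ is densely defined, then
$$\kappa_\varphi^{V\otimes U}(S\otimes1)=\kappa^V_{F\varphi}(S)\qquad(S\in B(Y)_+).$$
By uniqueness, $\kappa^V_\varphi$ is additive in $\varphi$. Uniqueness and strict lower semicontinuity also give $\kappa^{\oplus V_n}_\varphi(\oplus S_n)=\sum_n\kappa_\varphi^{V_n}(S_n)$ for positive diagonal operators.

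## 3. Proof of (a) and (e)

The first lemma is needed only for unbounded weights. Compare [MS, Proposition 8.14], where the crossed product is also used.

**Lemma 3.1.** *The restriction of a KMS weight $\Phi$ on $\mathcal T$ to $A$ is densely defined, and hence is a KMS weight.*

*Proof.* Let $\omega$ be the n.s.f. extension of $\Phi$ to $N=\pi_\Phi(\mathcal T)''$. Since $\Phi=\omega\circ\pi_\Phi$, we may replace $A$ and $\mathcal T$ by their images in $N$.

Let $e^{itP}$ be the canonical unitaries of $N\rtimes_\gamma\mathbb R$, let $W$ be the dual operator-valued weight onto $N$, and put $\tilde\omega=\omega\circ W$. The modular group of $\tilde\omega$ is $\operatorname{Ad}e^{-i\beta tP}$, so $\tau=\tilde\omega(e^{\beta P}\,\cdot)$ is an n.s.f. trace. With $\mathcal S=\{f(P):f\in C_c^\infty(\mathbb R)\}$ we have
$$\mathcal S\mathfrak n_\omega\subset\mathfrak n_{\tilde\omega},\qquad \mathfrak n_{\tilde\omega}\mathcal S\subset\mathfrak n_\tau,\qquad \mathfrak n_\tau\mathcal S\subset\mathfrak n_{\tilde\omega}.$$

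The closed spans $\tilde A$ of $A\mathcal S$ and $\tilde{\mathcal T}$ of $\mathcal T\mathcal S$ are C\*-algebras. The two-sided ideal $\mathfrak n_\tau\cap\tilde{\mathcal T}$ contains $\mathcal S\mathfrak n_\Phi\mathcal S$, so it is dense. It therefore contains the Pedersen ideal of $\tilde{\mathcal T}$, and hence that of $\tilde A$. So $\mathfrak n_\tau\cap\tilde A$ is dense in $\tilde A$.

Take $s=\int k(t)e^{itP}dt\in\mathcal S$ with $\|k\|_2=1$. The map $R(y)=W(s^*ys)$ is unital and completely positive. If $a\in A$, $s'\in\mathcal S$ and $s's=\int l(t)e^{itP}dt$, then
$$R(as')=\int\overline{k(t)}\,l(t)\,\sigma_{-t}(a)\,dt .$$
Thus $R(\tilde A)\subset A$. For $y\in\mathfrak n_\tau$, the Schwarz inequality gives
$$\omega(R(y)^*R(y))\le\tilde\omega(s^*y^*ys)<\infty .$$
So $R(\tilde A)$ lies in the closure of $\mathfrak n_\Phi\cap A$. Choosing $s'$ with $s's=s$, we see that this closure contains $\int|k(t)|^2\sigma_{-t}(a)\,dt$. For suitable $k$ these elements approximate $a$. ∎

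Now let $\varphi$ be a KMS weight on $A$ and let $\Phi\in K(\varphi)$. Let $\omega$ be the n.s.f. extension of $\Phi$ to $\pi_\Phi(\mathcal T)''$, acting on $\mathcal H$. From now on, $a_k$ and $b_k$ are the nets of (K2) for $(A,\varphi)$. They are approximate units for $\mathcal T$, because $AX=X$.

The restriction of $\omega$ to $\pi_\Phi(A)''$ is n.s.f. By (K2), $\Lambda_\omega(\mathfrak n_\varphi)$ is dense in its GNS space. Its GNS representation therefore identifies $\pi_\Phi(A)''$ with $M$, and by (2.1) the restricted weight is $\varphi$.

Takesaki's theorem gives a unique faithful normal conditional expectation onto $M$ preserving $\omega$. By uniqueness it commutes with $\gamma$. Let $E_\Phi:\mathcal T\to M$ be its composition with $\pi_\Phi$. Then
$$\Phi=\varphi\circ E_\Phi,\qquad \Phi(a^*xb)=\varphi(a^*E_\Phi(x)b)\quad(a,b\in\mathfrak n_\varphi,\ x\in\mathcal T).\tag{3.1}$$
So $\Phi$ and $E_\Phi$ determine each other, and the topology of $K(\varphi)$ is that of point-$\sigma$-weak convergence of the maps $E_\Phi$. Also, $\Phi$ is a state exactly when $\varphi$ is. Encoding extensions by such maps is an idea used in [U, CT2].

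**Subinvariance and part (e).** Let $q$ be the projection onto the closed span of $X\mathcal H$. It commutes with $A$. By the uniqueness in (K4), $\Phi\circ j=\kappa_\varphi^U$ on $K(X)$. Apply this to $a^{1/2}Sa^{1/2}$, with $S$ running through an increasing approximate unit of $K(X)$. We get
$$F\varphi(a)=\omega(aq)\le\varphi(a)\qquad(a\in A_+).\tag{3.2}$$

For $a\in I$, the element $a-j(a)$ acts on $\mathcal H$ as $a(1-q)$. Thus $\Phi$ factors through $\mathcal O(I,X)$ if and only if $I(1-q)=0$. By (3.2), this implies $F\varphi=\varphi$ on $I_+$.

Conversely, assume that equality. For $a\in I$ and $b\in\mathfrak n_\varphi$, the element $y=b^*a^*ab\in I_+$ has finite weight, so $\omega(y(1-q))=0$. Hence $a(1-q)b=0$. Since $\mathfrak n_\varphi$ acts nondegenerately, $a(1-q)=0$. This proves (e).

**Lemma 3.2.** *For $\Phi\in K(\varphi)$, $\xi\in X^0_{k+n}$ and $\eta\in X^0_k$,*
$$\Phi(\xi\eta^*)=\varphi\big(E_\Phi(\eta^{\flat*}\xi^\flat)\big),\qquad\text{where }\ \eta^{\flat*}\xi^\flat\in X_n.\tag{3.3}$$
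*These numbers determine $\Phi$ and the topology of $K(\varphi)$. In particular, $\Phi$ is determined by the maps $E_\Phi|_{X_n}$, $n\ge1$.*

*Proof.* We have $\xi^\flat,\eta^\flat\in\mathfrak n_\Phi$, so (3.3) follows by polarizing the KMS identity. Replacing $\xi,\eta$ by $a\xi,b\eta$ with $a,b\in\mathfrak a_\varphi$ gives the numbers $\varphi(aE_\Phi(\xi\eta^*)b^*)$. The rest follows because $E_\Phi$ is a positive contraction, $\Lambda_\varphi(\mathfrak a_\varphi)$ is dense, and the elements $\xi\eta^*$ and their adjoints span a dense subspace of $\mathcal T$. ∎

For $\varepsilon\in\mathbb R$, let $\gamma^\varepsilon$ be the quasi-free flow defined by $\sigma$ and $U^\varepsilon_t=e^{i\varepsilon t}U_t$.

**Lemma 3.3.** *Let $\varepsilon_m\to0$ be a net, and let $\Phi_m$ be a KMS weight for $\gamma^{\varepsilon_m}$ extending $\varphi$. Every point-$\sigma$-weak cluster point $E'$ of the maps $E_{\Phi_m}$ equals $E_\Phi$ for some $\Phi\in K(\varphi)$.*

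*Proof.* The map $E'$ is a completely positive contractive $A$-bimodule map extending $\pi_\varphi$, and $E'\gamma_t=\sigma_tE'$. So $\Phi=\varphi\circ E'$ is an invariant lower semicontinuous weight extending $\varphi$. It is densely defined, being finite on $a_k^*\mathcal T_+a_k$.

Let $\mathcal B$ be the span of the elements $\xi\eta^*$, where $\xi,\eta$ are entire vectors in tensor powers of $X$. It is a dense invariant subspace of entire elements, hence a core for $\gamma_{i\beta/2}$. For $y\in\mathcal B$ we have $\gamma^{\varepsilon_m}_{i\beta/2}(y)\to y^\flat$ in norm.

Apply the KMS identity for $\Phi_m$ to $a_k^*yb_k$, noting that $(a_k^*)^\flat=b_k$ and $b_k^\flat=a_k$. Passing to the limit in $m$ by (3.1) gives
$$\Phi(a_k^*\,y\,b_k^2\,y^*a_k)=\Phi(a_k^*\,y^{\flat*}b_k^2\,y^\flat a_k).$$
For fixed $k$, both sides are norm continuous in $(y,y^\flat)$. So the identity holds for all $y\in D(\gamma_{i\beta/2})$.

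By (2.1) in $M$, the left side is at most $\Phi(yy^*)$. By lower semicontinuity it converges to $\Phi(yy^*)$. In the same way the right side converges to $\Phi(y^{\flat*}y^\flat)$. Thus $\Phi\in K(\varphi)$, and $E_\Phi=E'$ by (3.1). ∎

For $\Phi\in K(\varphi)$ and $f\in C(\mathbb T)_+$, put
$$\Phi^f=\int_{\mathbb T}f(\lambda)\,\Phi\circ g_\lambda\,d\lambda ,$$
with normalized Haar measure. This weight is lower semicontinuous by Fatou's lemma. It restricts to $(\int f)\varphi$, so it is densely defined. Invariance and the KMS identity follow by integration. So $\Phi^f$ is a KMS weight.

**End of the proof of (a).** If $\Phi\in K(\varphi)$ is gauge-invariant, then $E_\Phi(X_n)=0$ for $n\ge1$. Uniqueness therefore follows from Lemma 3.2.

For existence we use the perturbation argument of [LN]. Let $F\varphi\le\varphi$, and assume first that $\beta\ne0$. By (K3) and (K4), $F\varphi=\varphi(d\,\cdot)$ for an invariant central $d$ with $0\le d\le1$. For $0<r<1$, put $\varphi_r=\varphi((1-rd)\,\cdot)$. Then $\varphi=\varphi_r+rF\varphi$, and so
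$$\varphi=\sum_{n<m}r^nF^n\varphi_r+r^mF^m\varphi .$$
Since $F^m\varphi\le\varphi$, we get $\varphi=\sum_{n\ge0}r^nF^n\varphi_r$ on elements of finite weight. The equality holds on all of $A_+$, because $\varphi_r\ge(1-r)\varphi$.

Choose $\varepsilon$ with $e^{-\beta\varepsilon}=r$. Replacing $U$ by $U^\varepsilon$ replaces $F$ by $rF$. Induce $\varphi_r$ to the Fock module $\bigoplus_nX_n$ with the flow $\bigoplus_n(U^\varepsilon)^{\otimes n}$, and restrict the result to $\mathcal T$. By (K4), this weight equals $\sum r^nF^n\varphi_r=\varphi$ on $A$. It is thus densely defined, and it is a KMS weight for $\gamma^\varepsilon$.

Let $r\to1$. Lemma 3.3 gives some $\Phi\in K(\varphi)$, and its average $\Phi^1$ is gauge-invariant.

If $\beta=0$, then $\varphi$ is an invariant trace and $F$ does not depend on the flows. Apply the preceding case to the trivial flows at $\beta=1$. This gives a unique gauge-invariant trace extending $\varphi$, which is $\gamma$-invariant by uniqueness. This proves (a).

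## 4. Extensions and the centre

Fix $\varphi$ with $F\varphi\le\varphi$. From now on:

- $N$ is the GNS von Neumann algebra of $\Phi_\varphi$, acting on $\mathcal H$;
- $\omega$ is its n.s.f. weight;
- $E:N\to M$ is the $\omega$-preserving conditional expectation.

We omit the representation from the notation.

The gauge action extends to $N$ and preserves $\omega$. Let $N_n=\{x:g_\lambda(x)=\lambda^nx\text{ for all }\lambda\}$ be the space of elements of degree $n$. For $n\ge0$, it is the $\sigma$-weakly closed span of the sets $X_{k+n}X_k^*$, $k\ge0$. Uniqueness of $E$ gives $Eg_\lambda=E$, so $E(N_n)=0$ for $n\ne0$.

The $\sigma$-weak closure of $X_n$ in $N$ is a Hilbert $M$-module with inner product $\xi^*\eta$. It is a dual Banach space with separately weak\* continuous inner product, so it is self-dual [BL, Section 8.5]. It contains $X_n\otimes_AM$ as a weak\* dense submodule, and hence it is $\mathcal X_n$.

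Multiplication in $N$ and the flow $\gamma$ now give the extensions announced in Section 1. In particular,
$$\mathcal X_m\mathcal X_n\subset\mathcal X_{m+n},\qquad \mathcal X_m^*\mathcal X_{m+n}\subset\mathcal X_n,\qquad \mathcal C_n=\mathcal X_n\cap M'\cap N^\gamma .$$

Put $Z=\mathcal Z(N)^\gamma$ and $Z_n=Z\cap N_n$. A sequence $(c_n)_{n\in\mathbb Z}$ in an abelian C\*-algebra is *positive definite* if it is positive definite at each point of the spectrum.

**Proposition 4.1.** *There is an affine bijection between $K(\varphi)$ and the positive definite sequences $(c_n)$ with $c_n\in Z_n$ and $c_0=1$. It is characterized by*
$$E_\Phi(x)=E(c_n^*x)\qquad(x\in\mathcal T\text{ of degree }n).\tag{4.1}$$

*Proof.* Let $\Phi\in K(\varphi)$. By (a), $\Phi^1=\Phi_\varphi$. So $\Phi^f\le\|f\|_\infty\Phi_\varphi$ for $f\in C(\mathbb T)_+$. By (K3), $\Phi^f=\omega(H(f)\,\cdot)$ for a unique $H(f)\in Z_+$. By uniqueness, $H$ extends to a unital positive linear map $C(\mathbb T)\to Z$.

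The identity $\Phi^f\circ g_\mu^{-1}=\Phi^{f(\mu\,\cdot)}$ gives $g_\mu(H(f))=H(f(\mu\,\cdot))$. Hence $c_n=H(\chi^n)$ lies in $Z_n$, and $(c_n)$ is positive definite. For $x$ of degree $n$, evaluating $\Phi^f$ on $a^*xb$ with $a,b\in\mathfrak n_\varphi$ gives
$$\Big(\int f\chi^n\Big)E_\Phi(x)=E(H(f)x).$$
By linearity this holds for all $f\in C(\mathbb T)$. Taking $f=\chi^{-n}$ gives (4.1).

Conversely, given $(c_n)$, the Fejér means
$$h_m=\sum_{|n|<m}\Big(1-\frac{|n|}m\Big)c_n\tag{4.2}$$
are positive and satisfy $E(h_m)=1$. So $\omega(h_m\,\cdot)\in K(\varphi)$, with associated map $E(h_m\,\cdot)$. For $x$ of degree $n$ we have $E(h_mx)\to E(c_n^*x)$. Lemma 3.3, with $\varepsilon_m=0$, gives $\Phi\in K(\varphi)$ satisfying (4.1).

Finally, (4.1) determines $\Phi$ from $(c_n)$. It also determines $(c_n)$ from $\Phi$. Indeed, if $c\in N_n$ and $E(c^*x)=0$ for all $x\in\mathcal T$ of degree $n$, then $E(c^*c)=0$ by normality, so $c=0$. ∎

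It remains to compute $Z_n$ for $n\ge1$.

## 5. Cycles

**Lemma 5.1.** *Every cycle is a normal element of $N$. For each $n\ge1$ there are a $\gamma$-invariant projection $z_n\in\mathcal Z(M)$ and an element $u\in\mathcal C_n$ with*
$$u^*u=uu^*=z_n,\qquad \mathcal C_n\subset u\,\mathcal Z(M).$$
*In particular, the elements of $\mathcal C_n$ commute with each other.*

*Proof.* Let $v\in\mathcal C_n$. Then $|v|$ is an invariant element of $\mathcal Z(M)$. So the polar part $y=\lim_{\delta\downarrow0}v(|v|+\delta)^{-1}$ lies in $\mathcal C_n$. Put $s=y^*y\in\mathcal Z(M)$. Since $sy=ys=y$, we have $yy^*\le s$.

The element $y$ is $\gamma$-invariant, so it lies in the centralizer of $\omega$. It also commutes with $M$. For $a\in\mathfrak n_\varphi$ we therefore have
$$\omega(a^*yy^*a)=\omega(y\,a^*a\,y^*)=\omega(a^*a\,y^*y)=\omega(a^*sa)<\infty .$$
Faithfulness gives $(s-yy^*)a=0$, and hence $yy^*=s$. It follows that $vv^*=v^*v$.

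Choose a maximal family of nonzero partial isometries in $\mathcal C_n$ with mutually orthogonal supports. By normality their ranges are orthogonal too. Their sum $u$ thus converges strongly and lies in $\mathcal C_n$. Put $z_n=u^*u=uu^*$.

For $v\in\mathcal C_n$, the cycle $(1-z_n)v$ vanishes by maximality. So $v=u(u^*v)$, and $u^*v\in M\cap M'$. ∎

Since $u^k\in\mathcal C_{kn}$, we have $z_n\le z_{kn}$. Thus $z_{n!}$ increases to $z$.

Call a projection $s\in\mathcal Z(M)$ *rigid* if $Y=s\mathcal X_1$ satisfies
$$Y=Ys,\qquad YY^*\subset sM .$$
For such $s$ we have $s\xi_1\cdots\xi_m=(s\xi_1)\cdots(s\xi_m)$ whenever $\xi_i\in\mathcal X_1$. In a product from $Y^{k+r}(Y^*)^k$, we can contract the middle pair $k$ times using $YY^*\subset sM$. Hence
$$sN_rs=s\mathcal X_r\qquad(r\ge0).\tag{5.1}$$
In particular, $sNs$ is generated as a von Neumann algebra by $sM$ and $Y$.

**Lemma 5.2.** *Each $z_n$ is rigid, and so is $z$. Moreover, $\mathcal C_{n^2}$ contains a central unitary of $z_nNz_n$.*

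*Proof.* Put $s=z_n$, and take $u$ as in Lemma 5.1. For $\xi,\eta\in\mathcal X_1$ we have $\eta^*u\in\mathcal X_{n-1}$, so $u^*\xi\eta^*u\in M$. Therefore
$$s\xi\eta^*s=u(u^*\xi\eta^*u)u^*\in uMu^*=sM.\tag{5.2}$$

*Step 1: rotating a cycle.* Put $u_0=u$. Suppose $u_k\in\mathcal C_n$ is a partial isometry. Its support $s_k=u_k^*u_k=u_ku_k^*$ is at most $s$. Put $Y_k=s_k\mathcal X_1$.

Let $s_{k+1}$ be the unit of the $\sigma$-weakly closed ideal of $M$ spanned by $Y_k^*Y_k$. Then $Y_k=Y_ks_{k+1}$, and $s_{k+1}$ is the projection onto the closed span of $Y_k^*\mathcal H$.

By (5.2), $u_k^*y_1y_2^*u_k=y_1y_2^*$ for $y_1,y_2\in Y_k$. So the formula
$$u_{k+1}\Big(\sum_iy_i^*h_i\Big)=\sum_iy_i^*u_kh_i\qquad(y_i\in Y_k,\ h_i\in\mathcal H)$$
defines an isometry of $s_{k+1}\mathcal H$. It is onto, because $y^*=y^*u_ku_k^*$ for $y\in Y_k$. Extend it by zero on the orthogonal complement.

By definition $u_{k+1}y^*=y^*u_k$. Take adjoints, then multiply by $u_k$ on the left and $u_{k+1}$ on the right. This gives
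$$u_ky=yu_{k+1}\qquad(y\in Y_k).\tag{5.3}$$

We check that $u_{k+1}$ is a cycle.

- For $y_1,y_2\in Y_k$, we have $y_1^*y_2u_{k+1}=y_1^*u_ky_2\in\mathcal X_n$. Since $\mathcal X_n$ is $\sigma$-weakly closed, $u_{k+1}=s_{k+1}u_{k+1}\in\mathcal X_n$.
- For $a\in M$ and $y\in Y_k$, we have $ya^*\in Y_k$, so $u_{k+1}ay^*=ay^*u_k=au_{k+1}y^*$. Hence $u_{k+1}$ commutes with $M$.
- The element $u_k$, the space $Y_k$ and the projection $s_{k+1}$ are $\gamma$-invariant. So $\gamma_t(u_{k+1})$ satisfies the relations defining $u_{k+1}$, and equals it.

Thus $u_{k+1}\in\mathcal C_n$, with support $s_{k+1}$, and the construction can be iterated.

*Step 2: $n$ rotations give back $u$.* We have $s_1\le s=s_0$. The passage from $s_k$ to $s_{k+1}$ preserves order, so $s_0\ge s_1\ge s_2\ge\cdots$.

Applying (5.3) and $Y_k=Y_ks_{k+1}$ successively, we get $u_0\xi=s\xi u_n$ for $\xi=\xi_1\cdots\xi_n$ with $\xi_i\in\mathcal X_1$. By continuity this holds for all $\xi\in\mathcal X_n$. Taking $\xi=u_0$ gives $u_0^2=u_0u_n$, so $u_0=su_n=u_n$.

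In particular $s_n=s_0$, and hence $s_0=s_1=\dots=s_n$. The equality $s_1=s$ and (5.2) show that $z_n$ is rigid. Rigidity passes to the strong limit $z$ of the projections $z_{n!}$.

*Step 3: a central cycle.* The element $w=u_0u_1\cdots u_{n-1}\in\mathcal C_{n^2}$ is a unitary of $sNs$. The $u_k$ commute and $u_n=u_0$. So (5.3) gives
$$wy=y\,u_1\cdots u_n=yw\qquad(y\in s\mathcal X_1).$$
Thus the unitary $w$ commutes with the generators $sM$ and $s\mathcal X_1$ of $sNs$, and it is central there. ∎

We use the following standard fact. If $s\in N$ is a projection with central support $\bar s$, then $c\mapsto cs$ is an isomorphism
$$\mathcal Z(N)\bar s\longrightarrow\mathcal Z(sNs).\tag{5.4}$$
For $s=z$ and $s=z_n$, it commutes with $\gamma$ and $g$.

Put $\mathcal P=\mathcal Z(zNz)^\gamma$, so that $\mathcal P\cong Z\bar z$.

**Proposition 5.3.** *For $n\ge0$, the degree $n$ subspace of $\mathcal P$ is $\mathcal P_n$. For $n\ge1$ and $c\in Z_n$, we have $c=c\bar z$ and*
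$$E(c^*\xi)=\langle cz,\xi\rangle\qquad(\xi\in\mathcal X_n).\tag{5.5}$$
*Thus $c\mapsto cz$ is a bijection $Z_n\to\mathcal P_n$ for every $n\ge1$.*

*Proof.* By (5.1), an element of $\mathcal P$ of degree $n$ lies in $z\mathcal X_n$, and hence in $\mathcal P_n$.

Conversely, let $v\in\mathcal P_n$. Then $v\in zNz$, and $v$ is normal. This is clear for $n=0$ and is Lemma 5.1 for $n\ge1$. Since $v$ commutes with $zM$ and $z\mathcal X_1$, so does $v^*$, by Fuglede's theorem. Hence $v\in\mathcal P$.

Now let $c\in Z_n$ with $n\ge1$. By self-duality there is a unique $v\in\mathcal X_n$ with
$$E(c^*\xi)=v^*\xi\qquad(\xi\in\mathcal X_n).$$
For $a\in M$ we have $v^*a\xi=E(ac^*\xi)=av^*\xi$, so $v$ commutes with $M$. Since $c$ is invariant and $E$ is equivariant, $v$ is invariant. So $v$ is a cycle, and $v=vz$.

By (5.1), $cz\in\mathcal X_n$. Hence $(cz)^*\xi\in M$ for $\xi\in\mathcal X_n$, and
$$(cz)^*\xi=E(zc^*\xi)=zv^*\xi=v^*\xi .$$
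This proves (5.5).

It remains to show that $c'=c(1-\bar z)\in Z_n$ is zero. We may assume $\|c'\|\le\frac12$. Then $h=1+c'+c'^*$ lies in $Z_+$ and $E(h)=1$, so $\Psi=\omega(h\,\cdot)\in K(\varphi)$.

Since $c'z=0$, formula (5.5) and a comparison of degrees give $E_\Psi(\xi)=E(h\xi)=0$ for all $\xi\in X_m$ and all $m\ge1$. By Lemma 3.2, $\Psi=\Phi_\varphi$. By (K3), $h=1$. Its component $c'$ of degree $n$ therefore vanishes. ∎

## 6. Proof of (b), (c) and (d)

**Part (b).** By Proposition 5.3, $\mathcal D$ is the fixed point algebra of the gauge action on the abelian von Neumann algebra $\mathcal P$. Its unit is $z$. Put $\mathcal P_{-n}=\mathcal P_n^*$.

The maximality argument of Lemma 5.1 gives a partial isometry $y_n\in\mathcal P_n$ with $\mathcal P_n=y_n\mathcal D$. Let $f_n=y_n^*y_n\in\mathcal D$.

We claim that
$$f_mf_n\le f_{\gcd(m,n)}\quad(m,n\ge1),\qquad \bigvee_{n\ge1}f_n=z.\tag{6.1}$$
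The algebra $f_mf_n\mathcal P$ contains unitaries of degrees $m$ and $n$. It therefore contains one of degree $\gcd(m,n)$, which proves the inequality.

For the second assertion, take the central unitary $w$ of $z_nNz_n$ from Lemma 5.2. By (5.4), there is $c\in Z_{n^2}$ with $cz_n=w$. The element $cz\in\mathcal P_{n^2}$ has support at least $z_n$. So $f_{n^2}\ge z_n$, which proves the claim.

Define
$$e_p=f_p\prod_{1\le k<p}(z-f_k),\qquad w_p=e_py_p .$$
The $e_p$ are orthogonal, and their sum is $z$ by (6.1). If $p\nmid n$, then $\gcd(p,n)<p$, so $e_pf_n=0$ by (6.1). If $p\mid n$, then $w_p^{n/p}$ is a unitary of $e_p\mathcal P$ of degree $n$. Hence, for $n\in\mathbb Z$,
$$e_p\mathcal P_n=\begin{cases}w_p^{n/p}\mathcal D,&p\mid n,\\0,&p\nmid n,\end{cases}\tag{6.2}$$
where powers are taken in $e_p\mathcal P$.

This gives the decomposition in (b). Any such decomposition forces $f_n=\sum_{p\mid n}e_p$, which determines the $e_p$ inductively.

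**Part (c).** By Proposition 4.1, $K(\varphi)$ corresponds to the positive definite sequences $(c_n)$ with $c_n\in Z_n$ and $c_0=1$. By Proposition 5.3, the part of such a sequence under $1-\bar z$ is always $\delta_{n,0}(1-\bar z)$. So these sequences correspond, through $x_n=c_nz$, to the positive definite sequences $(x_n)$ with $x_n\in\mathcal P_n$ and $x_0=z$.

By (6.2), the bounded sequences with $x_n\in\mathcal P_n$ correspond bijectively to the bounded sequences $(d_k)$ in $\mathcal D$, by
$$e_px_{pk}=w_p^k\,d_{-k},\qquad e_px_n=0\quad(p\nmid n).$$

Positive definiteness can be checked separately under each $e_p$, and then pointwise on the spectrum of $e_p\mathcal P$. A scalar sequence supported on $p\mathbb Z$ is positive definite exactly when its restriction to $p\mathbb Z$ is. Reflection and multiplication by a character preserve positive definiteness. So $(x_n)$ is positive definite if and only if $(d_k)$ is. Also $x_0=d_0$.

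By Herglotz's theorem, applied pointwise on the spectrum of $\mathcal D$, the positive definite sequences with $d_0=z$ are exactly the sequences $d_k=\nu(\chi^k)$, where $\nu:C(\mathbb T)\to\mathcal D$ is positive and $\nu(1)=z$. We have obtained an affine bijection $\nu\mapsto\Phi$.

Under this bijection $c_nz=v_n$ for $n\ge1$, with $v_n$ as in the theorem. By (4.1) and (5.5),
$$E_\Phi(\xi)=\langle v_n,\xi\rangle\qquad(\xi\in X_n,\ n\ge0).$$
Substituting this in (3.3) gives (1.1). By Lemma 3.2, formula (1.1) determines $\Phi$ and shows that $\nu\mapsto\Phi$ is continuous. The domain is compact and $K(\varphi)$ is Hausdorff, so the map is a homeomorphism.

**Part (d).** If there are no nonzero cycles, then $\mathcal D=0$ and there is exactly one map $\nu$. Otherwise $z\ne0$, and $\mu\mapsto\mu(\cdot)z$ embeds $\operatorname{Prob}(\mathbb T)$ affinely in the set of maps $\nu$.

This completes the proof of the Main Theorem. ∎

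## 7. Consequences

Let $\Sigma$ be the convex set of KMS states $\varphi$ on $A$ with $F\varphi\le\varphi$. The next corollary lists all extremal KMS states. For groupoid algebras, the corresponding statement about gauge orbits is due to Christensen [C1].

**Corollary 7.1.** *The extremal KMS states on $\mathcal T$ are exactly the extreme points of the sets $K(\varphi)$ with $\varphi$ extreme in $\Sigma$. For each such $\varphi$, one of the following holds.*

1. *There are no nonzero cycles, and $K(\varphi)=\{\Phi_\varphi\}$.*
2. *We have $z=e_p\ne0$ for exactly one $p$, and $K(\varphi)\cong\operatorname{Prob}(\mathbb T)$. The extreme points form one gauge orbit, whose stabilizer is the group of $p$-th roots of unity.*

*Proof.* Let $\varphi$ be extreme in $\Sigma$. Then $K(\varphi)$ is a face of the set of KMS states. Let $e\in\mathcal D$ be a projection, and let $\tilde e\in Z_0$ be its lift under (5.4).

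The gauge-invariant KMS functionals $\omega(\tilde e\,\cdot)$ and $\omega((1-\tilde e)\,\cdot)$ have subinvariant restrictions with sum $\varphi$. So the first restricts to $t\varphi$ for a scalar $t$. By (a) it equals $t\Phi_\varphi$, so $\tilde e$ is scalar. Hence $\mathcal D=\mathbb Cz$, and the dichotomy follows from (b) and (c). By (1.1), composing with $g_\lambda$ rotates the measure by $\lambda^p$.

Conversely, let $\Phi$ be an extremal KMS state. Suppose its restriction is $\varphi=\varphi_1+\varphi_2$, with $\varphi_i$ subinvariant KMS functionals. By (a), $\Phi_\varphi=\Phi_{\varphi_1}+\Phi_{\varphi_2}$. So $\Phi_{\varphi_i}=\omega(k_i\,\cdot)$ for positive $k_i\in Z_0$ with $k_1+k_2=1$.

Let $h_m$ be the Fejér means (4.2) for $\Phi$. The positive KMS functionals $\omega(k_ih_m\,\cdot)$ restrict to $\varphi_i$. Along a subnet they converge to positive KMS functionals with sum $\Phi$. By extremality these are multiples of $\Phi$, so each $\varphi_i$ is a multiple of $\varphi$. ∎

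**Corollary 7.2.** *A KMS weight $\varphi$ with $F\varphi\le\varphi$ has a unique KMS extension in each of the following cases.*

1. *$U$ has positive energy.*
2. *$\sigma$ is trivial, and for no $n\ge1$ does $U^{\otimes n}\otimes1$ have a nonzero invariant vector in $X_n\otimes_A\mathcal H_\varphi$, where $\mathcal H_\varphi$ is the GNS space of $\varphi$.*
3. *The C\*-algebra of adjointable bimodule maps of $X$ has no character. Here the flows are arbitrary. This applies, for example, whenever $X\cong Y\oplus Y$ as a correspondence.*

For states, case 1 is the uniqueness theorem of Laca and Neshveyev.

*Proof.* By (d), it suffices to show that $z=0$.

(1) As noted in the proof of [LN, Theorem 2.1], $U^{\otimes n}$ also has positive energy. With $u$ as in Lemma 5.1, the map $\xi\mapsto u^*\xi$ is equivariant and $\sigma$-weakly continuous from $\mathcal X_n$ onto $z_nM$. So $z_nM$ is $\sigma$-weakly spanned by elements with spectrum in $(0,\infty)$. The spectrum of $\sigma$ on $z_nM$ is thus contained in $[0,\infty)$. It is symmetric, so it is contained in $\{0\}$. The spanning elements therefore vanish, and $z_n=0$.

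(2) View $\mathcal X_n$ as a space of operators $\mathcal H_\varphi\to X_n\otimes_A\mathcal H_\varphi$. The range of a cycle consists of invariant vectors, so every cycle is zero.

(3) The map $j$ extends to a unital homomorphism $\bar j:B(X)\to qN_0q$, with $q$ as in (3.2). If $S$ is a bimodule map, then $\bar j(S)$ commutes with $M$. By (5.1), $z\bar j(S)\in\mathcal Z(M)z$. The range of every cycle lies in $q\mathcal H$, so $z\le q$. If $z\ne0$, then $S\mapsto z\bar j(S)$ is a unital homomorphism into a nonzero abelian C\*-algebra, and it yields a character. ∎

**Corollary 7.3.** *Suppose $F\varphi\le\varphi$ and $M$ is a factor. If some $\mathcal X_n$, $n\ge1$, is equivariantly isomorphic to the trivial correspondence $(M,\sigma)$, then $K(\varphi)\cong\operatorname{Prob}(\mathbb T)$. Otherwise $K(\varphi)$ is a single point.*

*Proof.* If $\mathcal C_n\ne0$, then $z_n=1$, and Lemma 5.1 gives a unitary cycle $u$. Then $\mathcal X_n=uM$ and $\mathcal D=\mathbb C$. Conversely, an equivariant isomorphism $M\to\mathcal X_n$ sends $1$ to a nonzero cycle. Now apply (c) and (d). ∎

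**Example 7.4: positive energy can be impossible.** Let $A=\mathcal O_d$, $2\le d<\infty$, with its gauge flow, and let $s$ be a generating isometry. If $\xi\in X$ is nonzero and has compact spectrum, then $\xi s^{*k}$ is nonzero and has spectrum $\operatorname{Sp}(\xi)-k$. So no nonzero correspondence over this system has positive energy. The unique KMS state of $\mathcal O_d$, at $\beta=\log d$, is factorial. Part (a) and Corollary 7.3 therefore determine the KMS states for every $(X,U)$ over this system.

**Example 7.5: the period need not be the least length of a cycle.** Let $A$ be the irrational rotation algebra, with unitary generators satisfying $aba^*=e^{2\pi i\theta}b$. Define an automorphism by $\alpha(a)=-a$ and $\alpha(b)=e^{\pi i\theta}b$, so that $\alpha^2=\operatorname{Ad}a$. Let $X=AV\subset A\rtimes_\alpha\mathbb Z$, where $V$ implements $\alpha$. Take trivial flows, and let $\varphi$ be the unique tracial state.

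Then $\mathcal C_2=\mathbb C\,a^*V^2$, and $a^*V^2$ anticommutes with $V$. So $\mathcal P_2=0$ and $\mathcal P_4\ne0$. The period in Corollary 7.1 is thus $p=4$, although there is a cycle of length $2$. This is Connes' obstruction for periodic automorphisms [Co], and it is the reason for Step 3 in Lemma 5.2.
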